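\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\www}{\widetilde}
\newcommand{\paa}{\partial}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title{Potentials of Frobenius like structures beyond matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

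\begin{abstract}
Hertling and Varchenko proved that a Frobenius like structure has
local potentials if its flat sections are indexed by the bases of a
matroid. This paper determines, for each order $m$, exactly which
spaces of homogeneous polynomials can replace the matroid.
The potentials then exist on every convex open set.

For a family of sets, a connectivity condition much weaker than basis
exchange is necessary and sufficient for potentials to exist in all
orders $m\neq 2$. The order $2$ is a true exception.
It is governed by Wronskians.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

\noindent
The multiplication of a Frobenius manifold is given by the third
derivatives of one function. For families of generic arrangements in
$\C^k$, Varchenko \cite{V} found an analogous function, whose
derivatives of order $2k+1$ give the multiplication.
Hertling and Varchenko \cite{HV} deduced the local existence of such
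potentials from a short list of axioms. One axiom says that certain
sections, indexed by the bases of a matroid, are flat. Here we remove
the matroid and find out precisely when the potentials survive.

Let $J=\{1,...,n\}$. A {\it system} is an element $T\in\Z_{\geq0}^J$,
and it is a {\it $k$-system} if $|T|:=\sum_jT(j)=k$. Systems are
ordered componentwise. Subsets of $J$ are identified with their
indicator functions, and $[j]$ is the system given by $\{j\}$.
We write $\paa_i=\paa/\paa z_i$ on $\C^n$, and
$\paa_T=\prod\paa_j^{T(j)}$, $x^T=\prod x_j^{T(j)}$.
We use two graded polynomial rings
$$R=\C[x_1,...,x_n],\qquad Y=\C[y_1,...,y_n].$$
On functions, $y_i$ acts as $\paa_i$.
Throughout, $k\geq1$ and $V\subset R_k$ is a nonzero subspace.
Products of subspaces, such as $V^m$ and $R_1V$, denote linear spans.

\begin{definition}\label{t1.1}
(a) A {\it Frobenius like structure of order $m\geq1$ on $V$} is a
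tuple $(M,K,\nabla,C,S,\zeta)$. Here $M\subset\C^n$ is open,
$K\to M$ is a holomorphic vector bundle with a flat holomorphic
connection $\nabla$, and $C_1,...,C_n$ are commuting endomorphisms of
$K$ with
\begin{equation}\label{1.1}
\nabla_i(C_j)=\nabla_j(C_i).
\end{equation}
$S$ is a flat $m$-linear form on $K$ such that
$S(s_1,...,C_is_l,...,s_m)$ is independent of $l$.
Finally, $\zeta$ is a nowhere vanishing holomorphic section such that
$P(C)\zeta$ is flat for all $P\in V$.

(b) Put $\lambda(P):=S(P(C)\zeta,\zeta,...,\zeta)$ for $P\in R$.
Holomorphic functions $Q$ and $L$ are {\it potentials of the first}
respectively {\it second kind} if
\begin{equation}\label{1.2}
P(\paa)Q=\lambda(P)\ \text{ for }P\in V^m,\qquad
P(\paa)L=\lambda(P)\ \text{ for }P\in R_1V^m.
\end{equation}

(c) $V$ {\it has potentials in order $m$} if every Frobenius like
structure of order $m$ on $V$ has potentials of both kinds near each
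point.
\end{definition}

In this language, \cite[Theorem 1.2]{HV} says that the span of the
monomials $x^I$, with $I$ running through the bases of a matroid, has
potentials in every order. The answer for arbitrary $V$ takes three
different forms, for $m=1$, $m=2$ and $m\geq3$.
It uses the following objects.

Let $\aaa=RV$ be the ideal generated by $V$, let
$\Syz=\ker(R\otimes V\to R)$, and let $\Syz_1=\Syz\cap(R_1\otimes V)$
be the space of linear syzygies. Put
$$\www\aaa:=(R\otimes V)/R\Syz_1.$$
The space $V$ is {\it linearly presented} if $\www\aaa\to\aaa$ is
bijective. In any case, each $F\in R_1V$ has a unique lift
$\www F\in\www\aaa_{k+1}$. The formal compatibility conditions of the
equations for $L$ form the $Y$-module
$$\RR_m:=\ker\bigl(Y\otimes R_1V^m\to Y,\ \
H\otimes P\mapsto H(y)P(y)\bigr).$$

For $G\in R$ write $dG=\sum_iy_i\otimes\paa G/\paa x_i\in Y\otimes R$.
Define
\begin{equation}\label{1.3}
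\WW:=\Bigl\{\sum_sF_s\,dG_s\ \Bigm|\ F_s,G_s\in R_1V,\
\sum_sF_s\www G_s=\sum_sG_s\www F_s=0\text{ in }\www\aaa\Bigr\}.
\end{equation}
If $V$ is linearly presented, the condition in \eqref{1.3} is just
$\sum F_sG_s=0$. Then $\WW$ is the span of the {\it Wronskians}
\begin{equation}\label{1.4}
F\,dG-G\,dF,\qquad F,G\in R_1V.
\end{equation}

Let $\BB$ be the ring of differential polynomials in two unknown
functions $u$ and $w$. It is the polynomial ring over $\C$ in the
symbols $u_T=\paa_Tu$ and $w_T=\paa_Tw$. Put $p_i=\paa_iu$.
Let $\II\subset\BB$ be the ideal generated by all $\paa_T(P(p)w)$
with $P\in V$ and $T\neq0$.

\begin{theorem}\label{t1.2}
Let $V\subset R_k$ be any nonzero subspace.

(a) $V$ has potentials in order $1$ if and only if it is linearly
presented.

(b) $V$ has potentials in order $2$ if and only if
$\RR_2\subset Y\WW$.

(c) $V$ has potentials in an order $m\geq3$ if and only if
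\begin{equation}\label{1.5}
\sum_sH_s(\paa)\bigl(P_s(p)w^m\bigr)\in\II\qquad\text{for all }
\sum_sH_s\otimes P_s\in\RR_m.
\end{equation}

(d) If $V$ has potentials in order $m$, then every Frobenius like
structure of order $m$ on $V$ has potentials of both kinds on every
convex open subset of $M$.
\end{theorem}

The module $\RR_m$ is finitely generated, and all objects are graded.
So each criterion is a finite problem of linear algebra.
For monomials much more can be said.

Let $\FF$ be a nonempty set of $k$-systems, called {\it members}, and
let $V_\FF$ be the span of the $x^I$, $I\in\FF$. Two members $I,I'$
are {\it adjacent} if $I'-I$ is a {\it root}, that is, a vector
$[a]-[b]$ with $a\neq b$. We call $\FF$ {\it linearly connected} if
any two members $I,I'$ are joined by a path of successively adjacent
members which are all $\leq\max(I,I')$. For subsets, this asks for a
path inside $I\cup I'$, of any length.

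\begin{theorem}\label{t1.3}
The following three conditions are equivalent.
\begin{list}{}{}
\item[$(\alpha)$] $\FF$ is linearly connected.
\item[$(\beta)$] $V_\FF$ has potentials in order $1$.
\item[$(\gamma)$] $V_\FF$ has potentials in every order $m\neq2$.
\end{list}
Therefore $V_\FF$ has potentials in all orders if and only if $\FF$ is
linearly connected and $\RR_2$ lies in the $Y$-module generated by the
Wronskians \eqref{1.4}.
\end{theorem}

\begin{theorem}\label{t1.4}
Let $\FF$ consist of $k$-element subsets of $J$. For $A\subset J$ let
$\Lambda(A)\subset\C^n$ be the span of the vectors $I-I'$, where
$I,I'$ are members contained in $A$.
The following three conditions are equivalent.
\begin{list}{}{}
\item[$(\alpha)$] Every space $\Lambda(A)$ is spanned by roots.
\item[$(\beta)$] $V_\FF$ has potentials in at least one order.
\item[$(\gamma)$] $V_\FF$ has potentials in all sufficiently large
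orders.
\end{list}
\end{theorem}

For comparison, $\FF$ is the set of bases of a matroid if and only if
the direction of every face of its convex hull is spanned by roots
\cite{GGMS}. Theorem \ref{t1.4} asks this only of the faces cut out by
coordinate subspaces.

The proof in \cite{HV} uses matroid partition to connect certain
decompositions by elementary steps. In algebraic terms, it shows that
$V^m$ is linearly presented. This also follows from the theorem of
Conca and Herzog on products of polymatroidal ideals \cite{CH}.
Linear presentation of $V^m$ is always sufficient (lemma \ref{t4.1}),
but the examples in remarks \ref{t4.2} show that it is not necessary.
They also show that the exception $m=2$ in theorem \ref{t1.3} cannot
be removed. In another direction, explicit potentials are known for
families of arrangements \cite{V,PV} and for the $\mathfrak{sl}_2$
Gaudin model \cite{MV}. Part (d) of theorem \ref{t1.2} is a direct
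application of the Ehrenpreis--Malgrange--Palamodov theorem.
The main work lies in part (b) and in theorems \ref{t1.3} and
\ref{t1.4}.

Section \ref{s2} proves the combinatorial result behind theorem
\ref{t1.3}. Section \ref{s3} studies the algebra generated by a
connection and a Higgs field, and finds all universal linear
differential equations with constant coefficients for the functions
$\lambda(P)$, $P\in\aaa_{2k+1}$, in order $2$.
Section \ref{s4} proves the three theorems and ends with examples.

\section{Projectivities in a linearly connected family}\label{s2}

\noindent
Fix a system $T$. An {\it exchange below $T$} replaces a system
$W\leq T$ by a system $W-I+I'\leq T$, where $I,I'$ are adjacent
members and $I\leq W$. We do not require $W$ to be a sum of members.

\begin{theorem}\label{t2.1}
Let $\FF$ be linearly connected and $m\geq3$. Let $W$ and $W'$ each be
a sum of $m$ members. Then a sequence of exchanges below $\max(W,W')$
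leads from $W$ to $W'$.
\end{theorem}

The proof follows two lemmata. In them, $\FF$ is a linearly connected
family of $k$-element subsets of a finite set $E$. We use Joswig's
projectivities \cite{Jo} for the simplicial complex with the facets
$E\sm I$, $I\in\FF$.

An {\it edge} $I\to I'=I+[a]-[b]$ between adjacent members defines the
bijection $E\sm I\to E\sm I'$ which sends $a$ to $b$ and fixes all
other elements. A composition of such bijections along a path is a
{\it projectivity}. The projectivities along closed paths at $I$ form
a group $G_I$ of permutations of $E\sm I$. For any members $I,I'$
there is a {\it short} projectivity from $I$ to $I'$, by which we mean
one along a path inside $I\cup I'$. It fixes $E\sm(I\cup I')$
pointwise, so it maps $I'\sm I$ onto $I\sm I'$.

The pairs $(a,b)$ belonging to edges generate an equivalence relation
on $E$. Its equivalence classes are simply called {\it classes}.
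Projectivities preserve the class of each element. For a class $X$,
the number $|X\cap I|$ is the same for all members $I$.

\begin{lemma}\label{t2.2}
For every class $X$ and every member $I$, any two elements of $X\sm I$
lie in the same orbit of $G_I$.
\end{lemma}

{\bf Proof:}
Consider the pairs $(I,a)$ with $a\notin I$. Call $(I,a)$ and
$(I',a')$ linked if a projectivity from $I$ to $I'$ maps $a$ to $a'$.
This is an equivalence relation. Short projectivities link any two
pairs with the same second entry. An edge $I\to I'=I+[a]-[b]$ links
$(I,a)$ and $(I',b)$. So any two pairs with second entries in one
class are linked.
\hfill$\Box$

\begin{lemma}\label{t2.3}
Let $I_1,I_2,I_3$ be pairwise disjoint members. Suppose that
$q\notin I_1\cup I_2\cup I_3$ lies in some member, and let $X$ be its
class. Then for every member $I$ we have $|X\sm I|\geq3$, and $G_I$
contains all even permutations with support in $X\sm I$.
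\end{lemma}

{\bf Proof:}
First we construct a $3$-cycle, by the commutator trick known from
Bochert's bound for primitive groups. A path from $I_1$ to a member
containing $q$ has an edge $I\to I'=I+[q]-[b]$. There are at least two
indices $s\in\{1,2,3\}$ with $b\notin I_s$. For such $s$, let
$g_s\in G_I$ be this edge, followed by short projectivities from $I'$
to $I_s$ and from $I_s$ to $I$. The support of $g_s$ lies in
$I_s\cup\{q\}$. The first of the three maps sends $q$ to $b$, the
second fixes $b$, and the third sends $b$ into $I_s$. So $g_s$ moves
$q$. Thus the supports of two elements of $G_I$ meet exactly in $q$.
Their commutator is a $3$-cycle which moves $q$.

For any member $I$, consider the hypergraph on $X\sm I$ formed by the
supports of the $3$-cycles in $G_I$. Call its connected components the
{\it blocks of $I$}. Projectivities conjugate the groups $G_I$ into
one another, so they map blocks to blocks. By lemma \ref{t2.2}, all
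blocks have the same size $r\geq3$. The $3$-cycles of $G_I$ inside a
block generate its alternating group, as their supports form a
connected hypergraph. It remains to show that $X\sm I$ is one block.

Let $B_s$ be the block of $I_s$ which contains $q$, and let
$B=B_1\cup B_2\cup B_3$. A short projectivity from $I_s$ to $I_t$
fixes $q$, so it maps $B_s$ to $B_t$. It also fixes $B_s\sm I_t$
pointwise. Hence $B\sm I_t=B_t$, and $|B\cap I_t|=c:=|B|-r$ for
$t=1,2,3$. Now $|B|\geq3c+1$ and $|B|\geq c+3$ give
\begin{equation}\label{2.1}
|B|\geq2c+2.
\end{equation}

Let $I$ be any member such that $B\sm I$ is a block of $I$. Then
$|B\cap I|=c$. Consider an edge $I\to I'=I+[a]-[b]$, and choose $s$
with $b\notin I_s$. Let $\pi$ be this edge, followed by a short
projectivity from $I'$ to $I_s$. Then $\pi(a)=b$, and $\pi$ fixes the
set $B\sm(I\cup I_s\cup\{a\})$ pointwise. This set is nonempty by
\eqref{2.1}. So $\pi$ maps the block $B\sm I$ onto the block
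$B\sm I_s$. Therefore
\begin{equation}\label{2.2}
a\in B\iff b\in B.
\end{equation}
It follows that the edge maps $B\sm I$ onto $B\sm I'$, which is thus a
block of $I'$. By induction along paths, $B\sm I$ is a block for every
member $I$, and \eqref{2.2} holds for every edge. Hence $B=X$.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t2.1}:}
We lift the systems to sets, as in \cite[Corollary 3.4]{HV}.
Put $T=\max(W,W')$ and choose a map $f:E\to J$ with
$|f^{-1}(j)|=T(j)$. A subset $I\subset E$ has the image
$f_*I=\sum_{e\in I}[f(e)]$. The subsets with image in $\FF$ form a
linearly connected family. Indeed, a path from $f_*I$ to $f_*I'$ below
their maximum lifts to a path inside $I\cup I'$ which starts at $I$.
Its end is joined to $I'$ by replacements within the fibers of $f$.
The systems $W,W'$ lift to unions of $m$ pairwise disjoint members.
An exchange in $E$ projects to an exchange below $T$ or changes
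nothing.

So we may assume that $\FF$ is a family of subsets of $E=W\cup W'$,
and that $W$ and $W'$ are disjoint unions of members $I_1,...,I_m$ and
$I'_1,...,I'_m$. If $D\subset E\sm I$ and $\pi$ is a projectivity
which starts at $I$, then exchanges lead from $E\sm D$ to
$E\sm\pi(D)$: each edge gives one exchange or changes nothing.

Put $D=E\sm W$ and $D'=E\sm W'$. For every class $X$ we have
$|D\cap X|=|X|-m|X\cap I_1|=|D'\cap X|$. A projectivity from $I'_1$ to
$I_1$ maps $D'$ to a set $D''\subset E\sm I_1$ with the same
intersection numbers. Lemma \ref{t2.3} applies to each class which
meets $D$. The alternating group of a set with at least three elements
is transitive on the subsets of any given size. So an element of
$G_{I_1}$ maps $D$ to $D''$, and a projectivity maps $D$ to $D'$.
\hfill$\Box$

\section{The algebra of a connection and a Higgs field}\label{s3}

\noindent
Let $U$ be the associative algebra with generators $x_a,y_a$ $(a\in J)$
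and relations
\begin{equation}\label{3.1}
[x_a,x_b]=0,\qquad y_ax_b+x_ay_b=y_bx_a+x_by_a,\qquad[y_a,y_b]=0.
\end{equation}
They say that the elements $x_a+ty_a$ commute for every scalar $t$.
The algebra $U$ acts on the sections of any Frobenius like structure,
by $x_a\mapsto C_a$ and $y_a\mapsto\nabla_a$. For $n=2$ it is the
self-duality algebra of \cite{CD}, in other generators.

Lower indices on modules denote the degree in $x$, and upper indices
the degree in $y$. Thus $U^0=R$. Define the left modules
$$N:=U/UY_1V\quad\supset\quad N':=UV/UY_1V.$$
Let $Y$ act on $V\otimes N$ through the second factor. Put
$$Z:=\ker(V\otimes N\to N,\ P\otimes v\mapsto Pv),\qquad
\GG:=\bigl((V\otimes N)/YZ\bigr)_{2k+1}.$$
Then $\GG$ is a graded $Y$-module with $\GG^0=\aaa_{2k+1}$.

\begin{theorem}\label{t3.1}
The kernel of the natural map $Y\otimes\aaa_{2k+1}\to\GG$ is $Y\WW$.
\end{theorem}

The point is that the kernel is generated in degree one.
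This rests on parts (c) of the next two lemmata.

\begin{lemma}\label{t3.2}
(a) $U$ is free as a right $R$-module.

(b) The rule $Fy_aG\mapsto F\otimes x_aG-Fx_a\otimes G$, for
$F,G\in R$, embeds $U^1$ into $R\otimes R$.

(c) For $j\geq2$, $U^j$ is free as an $R$-bimodule.
\end{lemma}

{\bf Proof:}
(a) Order words first by length, then lexicographically by their
sequences of indices, and then lexicographically by their sequences of
letters, with $y>x$. The leading words of \eqref{3.1} are $x_ax_b$,
$y_ax_b$, $y_ay_b$ with $a>b$. Their overlaps are $x_ax_bx_c$,
$y_ax_bx_c$, $y_ay_bx_c$, $y_ay_by_c$ with $a>b>c$.
With $X_a=x_a+ty_a$, the Jacobi identity in the free algebra reads
$$\sum_{\rm cyclic}X_a[X_b,X_c]=\sum_{\rm cyclic}[X_a,X_b]X_c.$$
Take the coefficient of $t^r$, $0\leq r\leq3$. Each side is a sum of
products of a letter and a relation. On each side exactly one product
has as its leading word the overlap with $r$ letters $y$, and all
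other products have smaller leading words. So all overlaps are
resolvable relative to the order. By the diamond lemma
\cite[Theorem 1.2]{B}, the words which contain no leading word form a
basis of $U$.

A {\it descent} is a pair of neighboring letters of which the left one
has the larger index. Our basis consists of the words all of whose
descents have the form $x_ay_b$. We call them {\it normal}. A normal
word is an arbitrary ordered monomial in $x$, followed by a normal
word which does not begin with an $x$. So $U$ is a free left
$R$-module. Reversal of words preserves \eqref{3.1}, which gives (a).

(b) The bimodule $U^1$ has the generators $y_a$ and the relations
$[y_a,x_b]=[y_b,x_a]$. This is the Koszul presentation of the ideal in
$R\otimes R$ generated by the regular sequence
$1\otimes x_a-x_a\otimes1$.

(c) Call a word with $j\geq2$ letters $y$ {\it special} if each of its
descents is either $x_ay_b$, where $y_b$ is not the last $y$, or
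$y_ax_b$, where $y_a$ is the last $y$. The special words are exactly
the words $F\omega G$, where $F,G$ are arbitrary ordered monomials in
$x$, and $\omega$ is a special word which begins and ends with a $y$.
So it suffices to show that they form a basis of $U^j$.

Apply \eqref{3.1} at a forbidden descent. Up to words with smaller
index sequences, the result is zero, or it is minus the word in which
the last $y$ has moved one step to the left or another $y$ one step to
the right, with the index sequence unchanged. This process terminates.
So the special words span $U^j$.

Now we count words by length. Normal and special words obey the same
conditions up to and including the second last $y$, say $y_a$. The
remaining part has the form $Fy_bG$ with ordered monomials $F,G$.
Put $h=(1-\tau)^{-n}$ and $h_a=(1-\tau)^{-(n-a+1)}$. For normal words,
the cases $F\neq1$ and $F=1$ give the generating function
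$(h_a-1)(h-1)+(h_a-1)$. For special words, $y_aFy_b$ has no descent
and $G$ is arbitrary, which gives $(h_a-1)h$. The two functions are
equal. Hence the special words are linearly independent.
\hfill$\Box$

\begin{lemma}\label{t3.3}
(a) The $U$-module $N'$ is generated by $V$, with the defining
relations $Y_1V=0$ and $\sum G_sP_s=0$ for
$\sum G_s\otimes P_s\in\Syz$.

(b) The rule $H(x)x_a\otimes P\mapsto H(y)x_aP$ defines a bijection
$\www\aaa_{>k}\to N'_{k+1}$. The $Y$-module $N'_{k+1}$ has a
presentation with generators of degree $0$ and relations of degree $1$.

(c) For $j\geq2$, the multiplication
$R_k\otimes(N')^j_{k+1}\to N'$ is injective.
\end{lemma}

{\bf Proof:}
(a) By lemma \ref{t3.2} (a), $UV\cong U\otimes_R\aaa$.

(b) In $N'$ we have $y_bx_aP=y_ax_bP$ for $P\in V$. So the map is well
defined, and clearly it is onto. To invert it, make
$\www\aaa=V\oplus\www\aaa_{>k}$ into a $U$-module as follows. The
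generator $x_a$ acts by multiplication on $V$ and by zero on
$\www\aaa_{>k}$. The generator $y_a$ acts by zero on $V$ and by
multiplication with $x_a$ on $\www\aaa_{>k}$. The relations
\eqref{3.1} and those in (a) hold. The resulting map $N'\to\www\aaa$
gives the inverse. Finally,
$\www\aaa_{>k}=(R_{>0}\otimes V)/R\Syz_1$, and $R_{>0}$ is presented
by its linear Koszul relations.

(c) Fix $\eta\in\C^n$ and a linear form $\psi$ on
$(N')^j_{k+1}\cong\www\aaa_{k+1+j}$. We construct a linear form $\phi$
on $N'_{2k+1}$ with
\begin{equation}\label{3.2}
\phi(Fv)=F(\eta)\psi(v)\qquad\text{for }F\in R_k,\ v\in(N')^j_{k+1}.
\end{equation}
As $\eta$ and $\psi$ are arbitrary, this proves (c).

For $P\in V$ put $g_P(z)=\psi((z\cdot x)^{j+1}\otimes P)/(j+1)!$.
This polynomial is homogeneous of degree $j+1\geq3$, and
\begin{equation}\label{3.3}
\sum_a\paa_ag_{P_a}=0\qquad\text{if }\sum_ax_a\otimes P_a\in\Syz_1.
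\end{equation}
Take variables $z^1,...,z^{k+1}\in\C^n$, put $l_s=\eta\cdot z^s$, and
define
$$\Phi_P:=g_P(z^1-z^2)\cdot f,\qquad
f:=\begin{cases}l_2&\text{if }k=1,\\
-\frac12(l_2-l_3)^2\,l_4\cdots l_{k+1}&\text{if }k\geq2.\end{cases}$$
To a word $\omega$ with $k+1$ letters $x$ we attach a product
$D_\omega$ of constant vector fields, one for each letter. If the
$s$-th letter $x$ from the right is $x_a$, it contributes
$\paa/\paa z^s_a$. A letter $y_a$ with exactly $s$ letters $x$ to its
right contributes $\sum_{r\leq s}\paa/\paa z^r_a$.
Put $\phi(\omega P):=(D_\omega\Phi_P)(0)$.

We check the relations. The letters $y$ commute under this rule.
The commutator $[y_a,x_b]$ at the $s$-th letter $x$ contributes
$\paa^2/\paa z^s_a\paa z^s_b$, which is symmetric in $a,b$.
Suppose that the $(s+1)$-st and the $s$-th letter $x$ are neighbors.
Then all other letters give vector fields tangent to
$\{z^s=z^{s+1}\}$. On this subspace,
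$\paa^2\Phi_P/\paa z^{s+1}_a\paa z^s_b$ is zero for $s=1$, because
$j+1\geq3$. For $s\geq2$ it is $\eta_a\eta_b$ times a function
independent of $a,b$. So $\phi$ respects \eqref{3.1}.

The case $s=1$ also shows that $\phi(\omega P)=0$ if $\omega$ ends
with two letters $x$. This settles the homogeneous syzygies with
coefficients of degree at least $2$. The linear ones are settled by
\eqref{3.3}. If $\omega$ ends with a $y$, then $D_\omega=0$.
By (a), $\phi$ is well defined. Formula \eqref{3.2} holds because the
multilinear part of $f$ is $l_2\cdots l_{k+1}$.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t3.1}:}
Let $Z'\subset Z$ be spanned by the elements $\sum P_s\otimes G_sv$
with $\sum G_s\otimes P_s\in\Syz$ and $v\in N$.
Put $Z''=Z\cap(V\otimes N')$.

\medskip
{\bf First step.} We claim that
\begin{equation}\label{3.4}
(Z'')^j_{2k+1}=0\quad\text{and}\quad Z^j_{2k+1}=(Z')^j_{2k+1}
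\qquad\text{for }j\geq2.
\end{equation}
The first equality follows from lemma \ref{t3.3} (c). The quotient
$Z/Z'$ is the kernel of $\aaa\otimes_RN\to N$. By lemma \ref{t3.2} (c),
$N^j/(N')^j=U^j/U^j\aaa$ is a free left $R$-module. So $N^j$ is the
direct sum of $(N')^j$ and a free module. Hence $(Z/Z')^j$ is the
kernel of $\aaa\otimes_R(N')^j\to(N')^j$. This is a quotient of
$(Z'')^j$, and the second equality follows.

\medskip
{\bf Second step.} We show that $\GG$ has a presentation whose
relations have degrees at most $1$.

For $U$-modules $X,X'$, let $y_a$ act on $X\otimes X'$ as
$y_a\otimes1+1\otimes y_a$. Let $X\boxtimes X'$ be the quotient by the
$Y$-submodule generated by all $x_av\otimes v'-v\otimes x_av'$.
This construction is symmetric in $X$ and $X'$. For any $Y$-module
$O$, the formulas
$$(x_af)(v)=f(x_av),\qquad(y_af)(v)=y_af(v)-f(y_av)$$
make $\Hom_\C(X',O)$ into a $U$-module, and
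$$\Hom_Y(X\boxtimes X',O)=\Hom_U(X,\Hom_\C(X',O)).$$

Take $(X,X')=(N',N)$. By lemma \ref{t3.3} (a), the right hand side
consists of the $Y$-linear maps $V\otimes N\to O$ which vanish on
$Z'$. Take instead $(X,X')=(N,N')$. By the definition of $N$, it
consists of the linear maps $f:N'\to O$ such that $v\mapsto f(Pv)$ is
$Y$-linear for all $P\in V$. Such an $f$ amounts to a $Y$-linear map
$V\otimes N'\to O$ which vanishes on $Z''$, together with an arbitrary
linear map on a bigraded complement of $VN'$ in $N'$. The two
descriptions of $N'\boxtimes N$ give an isomorphism of bigraded
$Y$-modules
$$(V\otimes N)/YZ'\ \cong\ (V\otimes N')/YZ''\ \oplus\
\bigl(Y\otimes(N'/VN')\bigr).$$
Consider the part of $x$-degree $2k+1$. By lemma \ref{t3.3} (b) and
\eqref{3.4}, the right hand side has a presentation with relations of
degrees at most $1$. By \eqref{3.4}, $\GG$ arises from the left hand
side by imposing further relations of degrees at most $1$.

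So in a minimal presentation of $\GG$ all relations have degree $1$,
and they involve only the generators of degree $0$. Therefore the
kernel of $Y\otimes\GG^0\to\GG$ is generated in degree $1$.

\medskip
{\bf Third step.} We compute this kernel in degree $1$.
As $(YZ)^1=Z^1+Y_1Z^0$, it consists of the elements
$\sum y_{a_s}\otimes P_sH_s$, with $P_s\in V$ and $H_s\in R_{k+1}$,
such that
$$\theta:=\sum P_sy_{a_s}H_s\ \in\ VY_1R_{k+1}\cap R_{k+1}Y_1V.$$
View $U^1$ inside $R\otimes R$ by lemma \ref{t3.2} (b). The first
space lives in the bidegrees $(k,k+2)$ and $(k+1,k+1)$, the second in
$(k+1,k+1)$ and $(k+2,k)$. So an element of the intersection has the
form $\theta=\sum F_s\otimes G_s$ with $F_s,G_s\in R_1V$.

A tensor of this form lies in $R_{k+1}Y_1V$ if and only if it has a
lift to $R_{k+1}\otimes R_1\otimes V$ which maps to zero in
$R_{k+2}\otimes V$. Two lifts differ by an element of
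$R_{k+1}\otimes\Syz_1$. So the condition is $\sum F_s\www G_s=0$.
In the same way, the tensor lies in $VY_1R_{k+1}$ if and only if
$\sum G_s\www F_s=0$. Finally, the map $F\otimes G\mapsto F\,dG$ sends
$Py_aH$ to $y_a\otimes PH$. Hence the kernel in degree $1$ is $\WW$.
\hfill$\Box$

\section{Existence and nonexistence of potentials}\label{s4}

\noindent
We use the Ehrenpreis--Malgrange--Palamodov theorem in the following
form. Let $\Omega\subset\C^n$ be open and convex, $P_1,...,P_r\in R$
and $f_1,...,f_r\in\OO(\Omega)$. The equations $P_s(\paa)L=f_s$ have a
solution $L\in\OO(\Omega)$ if and only if $\sum H_s(\paa)f_s=0$
whenever $\sum H_sP_s=0$. This is the theorem for smooth functions
\cite[7.6]{Ho}, \cite{Pa}, applied after adding the Cauchy--Riemann
equations.

Given a Frobenius like structure, extend $\lambda$ to $Y\otimes R$ by
$\lambda(H\otimes P)=H(\paa)\lambda(P)$. Then, for convex open
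$\Omega\subset M$,
\begin{equation}\label{4.1}
L\text{ exists on }\Omega\iff\lambda(\RR_m)=0\text{ on }\Omega.
\end{equation}

\begin{lemma}\label{t4.1}
A potential of the first kind exists on every connected open subset of
$M$. If $V^m$ is linearly presented, then $V$ has potentials in
order $m$.
\end{lemma}

{\bf Proof:}
For $P=P_1\cdots P_m$ with $P_l\in V$, the function
$\lambda(P)=S(P_1(C)\zeta,...,P_m(C)\zeta)$ is locally constant.
So $Q=\sum_{|T|=mk}\lambda(x^T)(z^0)\,z^T/T!$ works on the component
of a point $z^0$. As in \cite[(4.6)]{HV},
$$\paa_j\lambda(x_iP)
=S(\nabla_j(C_i)P_1(C)\zeta,P_2(C)\zeta,...,P_m(C)\zeta)$$
is symmetric in $i,j$. So on a ball there are functions $g_P$, linear
in $P\in V^m$, with $\paa_ig_P=\lambda(x_iP)$. The map
$H\otimes P\mapsto H(\paa)g_P$ vanishes on the linear syzygies of
$V^m$. If these generate all syzygies, the equations $P(\paa)L=g_P$
have a solution. It is a potential of the second kind.
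\hfill$\Box$

\bigskip
Counterexamples will come from finite dimensional $U$-modules $X$.
The trivial bundle $\C^n\times X$ with
\begin{equation}\label{4.2}
\nabla_i=\paa_i+y_i,\qquad C_i=x_i
\end{equation}
is flat, and the $C_i$ commute and satisfy \eqref{1.1}. The same holds
for the dual bundle with the transposed $C_i$. The flat sections of
the dual bundle are the sections $\phi\circ e^{z\cdot y}$ with
$\phi\in X^*$. We write $\bar N$ for the quotient of $N$ by all
elements of sufficiently large total degree. In the bundle given by
$\bar N$, the sections $P(C)1$, $P\in V$, are flat.

\bigskip
{\bf Proof of theorem \ref{t1.2}:}
Part (d) follows from \eqref{4.1} and lemma \ref{t4.1}.

\medskip
(a) Sufficiency is lemma \ref{t4.1}. Suppose that $V$ is not linearly
presented. Choose a syzygy $\sum H_sx_{a_s}\otimes P_s$ which is
nonzero in $\www\aaa$. Then
$\rho=\sum H_s(y)\otimes x_{a_s}P_s$ lies in $\RR_1$. By lemma
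\ref{t3.3} (b), $v=\sum H_s(y)x_{a_s}P_s$ is nonzero in $\bar N$.
Choose $\phi\in\bar N^*$ with $\phi(v)\neq0$. Take the bundle
\eqref{4.2} for $\bar N$, with $\zeta=1$ and
$S=\phi\circ e^{z\cdot y}$. This is a structure of order $1$ with
$\lambda(\rho)(0)=\phi(v)\neq0$. It has no potential $L$ near $0$.

\medskip
(b) For any structure of order $2$, the section $v\zeta$ is well
defined for $v\in N$. The map
$$V\otimes N\to\OO(M),\qquad
P\otimes v\mapsto S(v\zeta,P(C)\zeta)=S(Pv\zeta,\zeta),$$
is $Y$-linear by the first expression and vanishes on $Z$ by the
second. So $\lambda$, restricted to $Y\otimes\aaa_{2k+1}$, factors
through $\GG$. By theorem \ref{t3.1}, $\lambda(Y\WW)=0$.
With \eqref{4.1} this proves sufficiency.

Conversely, suppose that $\RR_2\not\subset Y\WW$. By theorem
\ref{t3.1} there are $\rho\in\RR_2$ and a linear form $\gamma$ on
$\GG$, supported in one degree, with $\gamma(\rho)\neq0$. The rule
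$$\zeta'_z(Pv):=\gamma(P\otimes e^{z\cdot y}v),\qquad
P\in V,\ v\in N_{k+1},$$
defines a linear form on $VN_{k+1}$, because $\gamma$ vanishes on
$YZ$. Extend it by zero on a fixed bigraded complement in $N$. We
obtain a polynomial section $\zeta'$ of the dual of the bundle given
by $\bar N$. For $P\in V$, the section $\zeta'\circ P$ vanishes
outside $x$-degree $k+1$ and equals $(\zeta'_0\circ P)\circ
e^{z\cdot y}$. So it is flat. Let $K$ be the sum of the two bundles,
and put
$$\zeta=(1,\zeta'),\qquad
S((v,f),(v',f'))=\tfrac12\bigl(f(v')+f'(v)\bigr).$$
This is a structure of order $2$ on $V$, even with $S$ symmetric and
nondegenerate. For $F\in\aaa_{2k+1}=\GG^0$ we have
$\lambda(F)(z)=\zeta'_z(F)=\gamma(e^{z\cdot y}F)$.
Hence $\lambda(\rho)(0)=\gamma(\rho)\neq0$.

\medskip
(c) Consider a structure of order $m\geq3$. Symmetrizing $S$ does not
change $\lambda$, so we may assume that $S$ is symmetric. On a ball,
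trivialize $K$ by flat sections. Then $S$ is constant. Call an
endomorphism $B$ of the fiber {\it central} if
$S(s_1,...,Bs_l,...,s_m)$ is independent of $l$. By \eqref{1.1},
$C_i=\paa_iA$ for a function $A$ with values in the vector space of
central endomorphisms.

We recall the classical argument that the center of a form of degree
at least $3$ is commutative \cite{Ha}. For central $B,B'$,
\begin{align*}
S(BB's_1,s_2,s_3,...)&=S(B's_1,Bs_2,s_3,...)=S(s_1,Bs_2,B's_3,...)\\
&=S(Bs_1,s_2,B's_3,...)=S(B'Bs_1,s_2,s_3,...).
\end{align*}
So inside $S$, central endomorphisms can be reordered and moved
between the arguments at will. Therefore
$$u_{T_1}\cdots u_{T_r}w_{T'_1}\cdots w_{T'_m}\mapsto
S\bigl((\paa_{T_1}A)\cdots(\paa_{T_r}A)\paa_{T'_1}\zeta,\,
\paa_{T'_2}\zeta,...,\paa_{T'_m}\zeta\bigr)$$
is a well defined map on the part of $\BB$ of degree $m$ in the $w_T$.
It commutes with the $\paa_i$ and sends $P(p)w^m$ to $\lambda(P)$. It
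vanishes on the elements of $\II$, as $P(C)\zeta$ is constant for
$P\in V$. So \eqref{1.5} implies $\lambda(\RR_m)=0$.

Conversely, suppose that some $\rho\in\RR_m$ gives in \eqref{1.5} an
element $b\notin\II$. Give $u_T$ and $w_T$ the weight $|T|+1$. Then
$\II$ is homogeneous. Let $X$ be the quotient of $\BB/\II$ by all
elements of sufficiently large weight, so that $b$ and $w$ are nonzero
in $X$. It is a finite dimensional algebra. It is a $U$-module, where
$x_i$ multiplies by $p_i$ and $y_i$ is the $i$-th derivation. Choose
$\phi\in X^*$ with $\phi(b)\neq0$. The bundle \eqref{4.2} with
$\zeta=w$ and $S(s_1,...,s_m)=\phi(e^{z\cdot y}(s_1\cdots s_m))$ is a
structure of order $m$ on $V$. It satisfies
$\lambda(\rho)(0)=\phi(b)\neq0$.
\hfill$\Box$

\bigskip
From now on $V=V_\FF$. The elements $e_I=p^Iw$, $I\in\FF$, are
constants of the differential ring $\BB/\II$. The space $\RR_m$ is
spanned by the differences $y^{T-G}\otimes x^G-y^{T-G'}\otimes x^{G'}$
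with $x^G,x^{G'}\in R_1V^m$ and $G,G'\leq T$. If $G=W+[a]$, where $W$
is a sum of $m$ members, then $\paa_{T-G}(p^Gw^m)=u_{T-W}\,p^Ww^m$ in
$\BB/\II$. So \eqref{1.5} says that
\begin{equation}\label{4.3}
u_{T-W}\,p^Ww^m=u_{T-W'}\,p^{W'}w^m\qquad\text{in }\BB/\II
\end{equation}
for all sums $W,W'$ of $m$ members and $T=\max(W,W')$. The equations
for larger $T$ follow from these by differentiation.

\bigskip
{\bf Proof of theorem \ref{t1.3}:}
The space $V_\FF$ is linearly presented if and only if $\FF$ is
linearly connected \cite[Proposition 1.1]{BHZ}. So
$(\alpha)\Leftrightarrow(\beta)$ is theorem \ref{t1.2} (a), and
$(\gamma)\Rightarrow(\beta)$ is trivial.

Assume $(\alpha)$ and let $m\geq3$. Adjacent members $I$ and
$I'=I+[a]-[b]$ satisfy $p_ae_I=p_be_{I'}$. Differentiation gives
$$u_{H+[a]}\,e_I=u_{H+[b]}\,e_{I'}\qquad\text{in }\BB/\II$$
for every system $H$. Consider an exchange from $W$ to $W-I+I'$ below
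$T$. Take $H=T-W-[a]$ and multiply by $p^{W-I}w^{m-1}$. This shows
that the exchange does not change $u_{T-W}\,p^Ww^m$. Now theorem
\ref{t2.1} gives \eqref{4.3}, and $(\gamma)$ follows from theorem
\ref{t1.2} (c). The last statement follows from theorem \ref{t1.2} (b).
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t1.4}:}
The implication $(\gamma)\Rightarrow(\beta)$ is trivial.

\medskip
$(\beta)\Rightarrow(\alpha)$: Suppose that $\Lambda(A)$ is not spanned
by roots. Then $k\geq2$. Choose a generic $c\in\Lambda(A)^\perp$, so
that $c_i=c_j$ only if $[i]-[j]\in\Lambda(A)$. There are members
$I,I'\subset A$ for which the multisets $(c_i)_{i\in I}$ and
$(c_i)_{i\in I'}$ differ. Otherwise every $I-I'$ would be a sum of
roots in $\Lambda(A)$. After adding a generic multiple of $(1,...,1)$
to $c$, we have
$$\prod_{i\in I}c_i\neq\prod_{i\in I'}c_i,\qquad
\kappa:=\sum_{i\in I}c_i\neq0.$$
Define germs $\sigma$ and $g$ at $0\in\C^n$, with $\sigma(0)=0$, by
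$$\sigma=\sum_{i\in A}c_iz_ie^{c_i\sigma},\qquad
g=\sum_{i\in A}z_ie^{c_i\sigma}-\frac{\sigma^2}2.$$
Then $\paa_ig=e^{c_i\sigma}$ for $i\in A$, and $\paa_ig=0$ otherwise.
Take the trivial line bundle with the trivial connection,
$C_i=\paa_ig$, $\zeta=e^{-\kappa\sigma}$ and
$S(s_1,...,s_m)=s_1\cdots s_m$. For a member $I''$, the section
$C^{I''}\zeta$ is $1$ if $I''\subset A$, and $0$ otherwise. So this is
a structure on $V_\FF$, for any $m$. A potential $L$ would satisfy
$$\paa_i\paa_I^mL=\paa_ig=\paa_i\paa_I^{m-1}\paa_{I'}L
\qquad\text{for all }i,$$
hence $\paa_Ig=\paa_{I'}g$. But Lagrange inversion gives
$$\paa_He^{c_j\sigma}(0)
=c_j\prod_{i\in H}c_i\cdot\Bigl(c_j+\sum_{i\in H}c_i\Bigr)^{|H|-1}
\qquad\text{for }\emptyset\neq H\subset A.$$
So $\paa_Ig(0)=\kappa^{k-2}\prod_{i\in I}c_i$, and likewise for $I'$.
These numbers differ. Thus $V_\FF$ has potentials in no order.

\medskip
$(\alpha)\Rightarrow(\gamma)$: Fix a member $I_0$. We first prove
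\eqref{4.3}, for all $m\geq1$, in the localization
$\BB'=(\BB/\II)[1/e_{I_0}]$. There $w$ and the $p_i$, $i\in I_0$, are
units. The set $A=I_0\cup\supp T$ is a union of members.

If $I_0\subset A'\subsetneq A$, then some member $I\subset A$ has
$|I\sm A'|=1$. Indeed, choose $I\subset A$ with $I\sm A'$ nonempty and
minimal. Each member inside $A'\cup I$ contains all or none of
$I\sm A'$. So each vector in $\Lambda(A'\cup I)$ is constant on
$I\sm A'$. If $|I\sm A'|\geq2$, all roots in $\Lambda(A'\cup I)$
vanish there, while $I-I_0$ does not. This contradicts $(\alpha)$.
So we can write $A\sm I_0=\{a_1,...,a_l\}$ in such a way that
$A_s=I_0\cup\{a_1,...,a_s\}$ contains a member $I_s$ with $a_s\in I_s$.

The Taylor expansion $\hat b=\sum_H(\paa_Hb)z^H/H!$ is a ring
homomorphism $\BB'\to\BB'[[z]]$. Define series with constant term $1$
by $r_0=\hat w/w$, by $r_i=\hat p_i/p_i$ for $i\in I_0$, and
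recursively define $r_{a_s}$ by $r_0r^{I_s}=1$. As $e_I$ is constant,
$\hat p^I=p^I/r_0$ for all members $I$. We claim
\begin{equation}\label{4.4}
p^{A_s\sm G}\,\hat p^{\,G}=p^{A_s}r^G\qquad\text{for }G\subset A_s.
\end{equation}
This is clear for $s=0$. For $s>0$ and $a_s\notin G$ it follows by
induction. If $a_s\in G$, the left hand side is by induction
$p^{A_{s-1}}r^{G\sm\{a_s\}}\hat p_{a_s}$. For $G=I_s$ it is also
$p^{A_s}/r_0=p^{A_s}r^{I_s}$. Hence
$p^{A_{s-1}}\hat p_{a_s}=p^{A_s}r_{a_s}$, which gives \eqref{4.4}.

Reduce the coefficients modulo the annihilator of $p^{A_s}$. Then
\eqref{4.4} gives $\sum_{i\in I}\log r_i=-\log r_0$ for all members
$I\subset A_s$. So $r_i$ and $r_j$ become equal if
$[i]-[j]\in\Lambda(A_s)$. By \eqref{4.4}, for such a root and every
system $H$,
\begin{equation}\label{4.5}
u_{H+[i]}\,p^{A_s\sm\{i\}}=u_{H+[j]}\,p^{A_s\sm\{j\}}
\qquad\text{in }\BB'.
\end{equation}

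Consider the elements $u_Dp^{T-D}\in\BB'$, for systems $D$ supported
in $A$ with $D\leq T$ outside $I_0$. By \eqref{4.5}, such an element
is unchanged if $D$ is replaced by $D-[i]+[j]$, provided that
$D(i)>0$, $j\in I_0$, $[i]-[j]\in\Lambda(A_s)$, and $D$ vanishes on
$A_s\sm(I_0\cup\{i\})$. The vector $I_s-I_0$ is a linear combination
of roots in $\Lambda(A_s)$. It is positive at $a_s$ and negative only
on $I_0$. So $[a_s]-[j]\in\Lambda(A_s)$ for some $j\in I_0$. Thus we
can move all entries of $D$ at $a_1,...,a_l$, in this order, into
$I_0$.

Do this for $D=T-W$ and for $D=T-W'$. The two resulting systems are
supported in $I_0$, and their difference lies in $\Lambda(A)$. By
$(\alpha)$, they have the same sum on each class of the equivalence
relation $[i]-[j]\in\Lambda(A)$. So replacements with $s=l$ and
$i,j\in I_0$ lead from one to the other. This proves \eqref{4.3} in
$\BB'$.

It remains to remove the localization. The polynomial ring
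$Y[t_I\,|\,I\in\FF]$ acts on $\BB/\II$, with $y_i$ acting as $\paa_i$
and $t_I$ as multiplication by $e_I$. Equation \eqref{4.3} says
$\beta u=0$ for the binomial
$$\beta=y^{T-W}t_{I_1}\cdots t_{I_m}-y^{T-W'}t_{I'_1}\cdots t_{I'_m},$$
where now $W=\sum I_s$ and $W'=\sum I'_s$. The ideal generated by all
these binomials, for all $m$, is generated by finitely many of them.
For each of these generators, $\beta u$ is killed by a power of every
$t_{I_0}$, so by all monomials in the $t_I$ of large degree. Hence
every element of the ideal which is homogeneous of large degree in the
$t_I$ kills $u$. So \eqref{4.3} holds for all large $m$.
\hfill$\Box$

\begin{remarks}\label{t4.2}
(i) {\it The order $2$ must be excluded in theorem \ref{t1.3}.}
Take the monomials of an example of Sturmfels \cite{St}, in the
variables $a,...,f$:
$$def,\ cef,\ cdf,\ cde,\ bef,\ bcd,\ acf,\ ade.$$
The first four are pairwise adjacent. The least common multiple of two
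different members contains at least three of $c,d,e,f$. So each of the
two is equal or adjacent to one of the first four which divides this
multiple. Thus the family is linearly connected and has potentials in
every order $m\neq2$.

The Wronskian of $x^D$ and $x^{D'}$ is
\begin{equation}\label{4.6}
\sum_i(D'(i)-D(i))\,y_i\otimes x^{D+D'-[i]}.
\end{equation}
Let $\mu=a^2b^2cdef$. The only products of two members which divide
$\mu$ are $bef\cdot bcd$ and $acf\cdot ade$. So in any factorization
of $\mu$ into two monomials of $R_1V$, both factors are divisible by
$ab$, and \eqref{4.6} contains neither $y_a$ nor $y_b$. Therefore the
element $y_a\otimes\mu/a-y_b\otimes\mu/b$ of $\RR_2$ is not in $Y\WW$.
This family does not have potentials in order $2$.

\medskip
(ii) {\it Potentials can exist in all orders although $V^2$ is not
linearly presented.} Use the variables $a,b,s,t$, and call the degree
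in $s,t$ the height. Let $V$ be spanned by
$$a^2s^4,\quad b^2s^3t,\quad abst^3,\quad abt^4$$
and all monomials of degree $6$ and height at least $5$. Replacing a
factor $a$ or $b$ by $s$ or $t$ preserves the set of monomials in $V$,
and also the set of monomials in $V^2$. The four listed monomials have
different parts in $s,t$. It follows that the family is linearly
connected.

Consider the monomials of $V^2$ which divide a given monomial $\mu$.
If $\mu$ has height at least $10$, each of them is joined to one of
height at least $10$. All monomials of degree $12$ with such a height
lie in $V^2$, so the adjacency graph is connected. If $\mu$ has height
$9$, each is joined to one of height $9$. Their parts in $a,b$ form a
union of some of the pairs $\{a^3,a^2b\}$, $\{a^2b,ab^2\}$,
$\{ab^2,b^3\}$, and the graph is again connected. If $\mu$ has height
$8$, there is at most one such divisor, unless there are exactly the
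two divisors $a^3bs^4t^4$ and $ab^3s^4t^4$.

So $V^2$ has exactly one nonlinear minimal syzygy, in the multidegree
$\mu=a^3b^3s^4t^4$. Hence $\RR_2$ is generated by the elements
$P(x_j\,dx_i-x_i\,dx_j)$, $P\in V^2$, which lie in $\WW$, and by
$y_a\otimes\mu/a-y_b\otimes\mu/b$. The factorizations
$\mu=a^2bs^4\cdot ab^2t^4=ab^2s^3t\cdot a^2bst^3$ give in \eqref{4.6}
the coefficient vectors $(-1,1,-4,4)$ and $(1,-1,-2,2)$. Their span
contains $(1,-1,0,0)$. By theorem \ref{t1.3}, $V$ has potentials in
all orders.

\medskip
(iii) {\it The threshold in theorem \ref{t1.4} $(\gamma)$ cannot be
bounded independently of $k$.} Let $k\geq4$, and let $J$ be the
disjoint union of two sets $J_1,J_2$ with $k-1$ elements each. Let
$\FF$ consist of the $k$-element sets which contain $J_1$ or $J_2$.
The members inside a proper subset of $J$ are pairwise adjacent, and
$\Lambda(J)$ is the span of all roots. So $V_\FF$ has potentials in
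all large orders. Yet no power $V_\FF^m$ is linearly presented: the
degree in the variables of $J_1$ takes several values on its
monomials, and these are all congruent modulo $k-2$.

Now let $m\leq k-3$ and $\sigma=\sum_{j\in J_2}z_j$. Take the trivial
flat bundle with fiber $\C[\varepsilon]/(\varepsilon^{k-1})$. Put
$C_i=1$ for $i\in J_1$, $C_j=\varepsilon e^\sigma$ for $j\in J_2$, and
$\zeta=e^{-\sigma}$. Let $S$ be the coefficient of $\varepsilon^{m+1}$
in the product. For members $I=J_1\cup\{j\}$ and $I'=J_2\cup\{i\}$,
the sections $C^I\zeta=\varepsilon$ and $C^{I'}\zeta=0$ are flat.
A potential would satisfy $\paa_j\paa_I^mL=e^\sigma$ and
$\paa_j\paa_I^{m-1}\paa_{I'}L=0$. Applying $\paa_{I'\sm I}$ and
$\paa_{I\sm I'}$ respectively gives the contradiction $e^\sigma=0$.

\medskip
(iv) Theorem \ref{t1.2} holds for arbitrary $V$, while the proof of
theorem \ref{t1.3} uses monomials. We leave open whether every
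linearly presented $V$ satisfies \eqref{1.5} for $m\geq3$.
\end{remarks}

\end{document}
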